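# Radiative Neutralino Production in Closed Form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the tree-level energy and angular distribution of the photon in $e^+e^-\to\tilde\chi^0_1\tilde\chi^0_1\gamma$ in closed form. The result is an elementary function containing four logarithms. It holds for arbitrary complex neutralino mixing in the minimal and nonminimal supersymmetric standard models, for all selectron masses, and for polarised beams. It includes $Z$ exchange and radiation from the exchanged selectron. We show that the photon spectrum ends in a square-root edge, in place of the $3/2$ power given by radiator approximations, with a coefficient independent of the $Z$ coupling. A singlino fraction $f$ multiplies the rate by exactly $(1-f)^2$, which accounts for only a small part of the suppression previously attributed to it. The neutrino and sneutrino backgrounds reduce to the same integrals.

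## I. INTRODUCTION

Low energy supersymmetry stabilises the weak scale and, if $R$-parity is conserved, provides a stable particle, usually the lightest neutralino. In the minimal supersymmetric standard model (MSSM) this state is a mixture of the bino, the wino and two higgsinos [1]. The nonminimal model (NMSSM) generates the $\mu$ term from a singlet superfield, whose fermion, the singlino, is a fifth component of the mixture [2].

A pair of lightest neutralinos leaves no trace in a detector. At an $e^+e^-$ collider it can be tagged by a photon,

$$e^-(p_1)+e^+(p_2)\to\tilde\chi^0_1(k_1)+\tilde\chi^0_1(k_2)+\gamma(q).\tag{1.1}$$

If the other superpartners are out of reach, the energy and angle of this photon carry all the direct information on the neutralino.

The process was first computed for photinos, in approximate form [3] and then with the exact matrix element [4]. General mixing was treated with a radiator approximation in Ref. [5], and with exact amplitudes in Refs. [6, 7]. The analogous squared amplitude for scalar exchange in the scotogenic model is given in Ref. [8]. Basu, Pandita and Sharma [9] extended the analysis to the NMSSM. They found a rate far below that of the MSSM benchmark SPS 1a, and ascribed this mainly to the singlino admixture. Polarised beams were added in Ref. [10]. In these studies with general mixing, the exact amplitude is integrated numerically for each parameter point. Analytic photon distributions are available for contact interactions [11] and for the neutrino background [12]. We know of no such formula for (1.1) with the full selectron propagators and $Z$ interference.

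In this paper we derive that formula, Eqs. (2.4) and (2.22)–(2.25). It replaces the benchmark calculations of Refs. [7, 9, 10] by one expression for the whole parameter space. We use two standard tools, spinor polarisation vectors [13] and angular integrals of the kind met in heavy quark production [14].

The paper is arranged as follows. In Sec. II we derive and check the signal distribution, and then obtain its endpoint behaviour and its dependence on the singlino admixture. Sec. III treats the backgrounds and the significance. Sec. IV contains our conclusions.

## II. RADIATIVE NEUTRALINO PRODUCTION

### A. Neutralino Mixing and Couplings

Let the neutralino have mass $m$ and complex components $N_j$ in the basis $(\tilde B,\tilde W^3,\tilde H_1^0,\tilde H_2^0,\tilde S)$. In the MSSM $N_5=0$. We work at tree level and neglect the electron mass and selectron mixing. Only two beam configurations then contribute: $h=R$ for $e^-_Re^+_L$, and $h=L$ for $e^-_Le^+_R$. For beam polarisations $P_\mp$,

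$$\sigma=\tfrac14(1+P_-)(1-P_+)\,\sigma_R+\tfrac14(1-P_-)(1+P_+)\,\sigma_L .\tag{2.1}$$

With $s_w=\sin\theta_w$ and $c_w=\cos\theta_w$, the mixing enters through

$$\gamma_R=|N_1|^2,\qquad \gamma_L=|s_wN_1+c_wN_2|^2,\qquad \zeta=|N_3|^2-|N_4|^2 .$$

The squared electron–selectron–neutralino couplings [1] and the strength of $Z$ exchange are

$$y_R^2=\frac{2e^2\gamma_R}{c_w^2},\qquad y_L^2=\frac{e^2\gamma_L}{2s_w^2c_w^2},\qquad 
C_h=\frac{e^2}{s_w^2c_w^2}\,\frac{q_h\,\zeta}{s'-m_Z^2+im_Z\Gamma_Z}.\tag{2.2}$$

Here $s'=(k_1+k_2)^2$, while $q_L=s_w^2-\frac12$ and $q_R=-s_w^2$ are the $Z$ charges of the left-handed Weyl fields $\psi=e_L$ and $\psi=e_R^c$.

Let $M$ be the mass of $\tilde e_h$. After a Fierz transformation, selectron exchange and $Z$ exchange multiply the same operator, $\frac12(\psi^\dagger\bar\sigma^\mu\psi)(\chi^\dagger\bar\sigma_\mu\chi)$. Their coefficients are $y_h^2/(M^2-t)$ and $C_h$, in agreement with the bilinear charges of Ref. [15]. One calculation therefore covers both values of $h$, and we drop this label on $y$ and $C$.

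### B. Cross Section for the Signal Process

Let $x=2E_\gamma/\sqrt s$, let $\theta$ be the photon angle, and put $P=k_1+k_2$. We define

$$\begin{gathered}
s'=s(1-x),\qquad w=\sqrt{1-4m^2/s'},\qquad t_{1,2}=2p_{1,2}\cdot q=\tfrac12sx(1\mp\cos\theta),\\
\tau=t_1t_2,\qquad r_i=2p_i\cdot P=s-t_i,\qquad \Delta=M^2-m^2 .
\end{gathered}\tag{2.3}$$

Note that $t_1+t_2=sx$ and $r_1r_2=ss'+\tau$. The unobserved momenta enter through

$$a=2p_1\cdot k_1,\qquad b=2p_2\cdot k_2,\qquad A=\Delta+a,\qquad B=\Delta+b,$$

where $A$ and $B$ are the inverse selectron propagators. A prime on a function of $k_1,k_2$ denotes the exchange $k_1\leftrightarrow k_2$. Momentum conservation gives

$$a'=r_1-a,\qquad b'=r_2-b,\qquad \omega\equiv2q\cdot k_1=t_1+a-b,\qquad \omega'=t_2-a+b .$$

Since $a,b\ge s'(1-w)/2\ge m^2$, we have $A,B\ge M^2$, and no propagator is singular.

For one photon helicity, write the spin-summed squared amplitude as $2e^2Q/\tau$. Let $F=\langle Q\rangle$ be the average of $Q$ over the direction $\mathbf n$ of $\mathbf k_1$ in the rest frame of $P$. We show below that the other helicity gives $F$ with $t_1\leftrightarrow t_2$. The flux factor is $1/2s$, the factor for identical particles is $1/2$, and the phase space is $(sx\,dx\,d\cos\theta/32\pi^2)(w/8\pi)$. Hence

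$$\frac{d^2\sigma_h}{dx\,d\cos\theta}=\frac{\alpha\,w}{32\pi^2s^2\,x\sin^2\theta}\,\big[F(t_1,t_2)+F(t_2,t_1)\big].\tag{2.4}$$

It remains to compute $F$.

#### 1. Amplitude

We use massless spinors with $\langle ij\rangle[ji]=2p_i\cdot p_j$, and omit slashes inside spinor strings and traces. The incoming spinors are $|1\rangle$ and $[2|$. Without the photon, the $t$-channel amplitude is $y^2\,\bar u(k_1)|1\rangle\,[2|v(k_2)/A$. For the photon we choose

$$\epsilon_\mu\gamma^\mu=\sqrt2\,\frac{|1\rangle[q|+|q]\langle1|}{\langle1q\rangle}.$$

Emission from the electron then vanishes, because $\epsilon|1\rangle=0$. Emission from the positron and from the selectron amounts, respectively, to the replacements

$$[2|\;\to\;e\,\frac{[2|\,\epsilon\,(p_2-q)}{t_2}=\frac{\sqrt2e\,\langle1|P}{\langle1q\rangle\langle q2\rangle},\qquad
\frac1A\;\to\;\frac{2e\,\epsilon\cdot k_1}{AB}=\frac{\sqrt2e\,\langle1|k_1q|2\rangle}{\langle1q\rangle\langle q2\rangle AB}.\tag{2.5}$$

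The $Z$ diagrams involve only the first replacement. The longitudinal part of the $Z$ propagator drops out by current conservation. Up to a phase, the sum of all diagrams is

$$\mathcal M=\frac{\sqrt2e}{\langle1q\rangle\langle q2\rangle}\Big\{\bar u(k_1)|1\rangle\,[\Psi|v(k_2)-\bar u(k_2)|1\rangle\,[\Psi'|v(k_1)\Big\},\tag{2.6}$$

$$[\Psi|=\langle1|\,(f_0P+f_1k_1qp_2),\qquad f_0=C+\frac{y^2}{A},\qquad f_1=\frac{y^2}{AB}.\tag{2.7}$$

For the opposite helicity we take $p_2$ as the reference momentum, so that the positron does not radiate. The same steps give (2.6) with $p_1\leftrightarrow p_2$, $k_1\leftrightarrow k_2$, and angle and square brackets interchanged. This is the symmetry used in (2.4).

#### 2. Spin Sums

Summing over the neutralino spins gives

$$Q=a\,[\Psi|k_2|\Psi\rangle+a'\,[\Psi'|k_1|\Psi'\rangle-2m^2\,\mathrm{Re}\big([\Psi1][\Psi'1]^*\big).\tag{2.8}$$

Terms linear in $\varepsilon_{\mu\nu\rho\sigma}p_1^\mu p_2^\nu q^\rho k_1^\sigma$ change sign when $\mathbf n$ is reflected in the plane of the beams and the photon, while $a$ and $b$ do not. They average to zero and are dropped.

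We need $\langle1|Pk_2P|1]=s'a$, together with

$$G=\langle1|k_1qk_1|1]=a\omega-m^2t_1,\qquad T=\mathrm{tr}(p_1k_1qp_2)=(s+t_2)a-r_1b+\tau,\tag{2.9}$$

and $X=\mathrm{tr}(p_1k_1qp_2k_2P)$. To evaluate $X$, use $Pp_1=(p_2-q)p_1$ and $qp_2k_2q=t_2k_2q-\omega'p_2q$. This gives

$$\begin{aligned}
X&=bT-t_2\big[a\omega'-a'\omega+t_1(s'-2m^2)\big]+\omega'\big[at_2-s\omega+t_1b'\big]\\
&=a\big[s'(a-b)+t_1a+t_2b-\tau\big]+2m^2\tau .
\end{aligned}\tag{2.10}$$

With $z=\langle1|k_1qp_2|1]$, the two ingredients of (2.8) are

$$[\Psi|k_2|\Psi\rangle=|f_0|^2s'a+f_1\,\mathrm{Re}f_0\,X+f_1^2\,bt_2G,\qquad [\Psi1]=f_0r_1+f_1z,\tag{2.11}$$

where

$$2\,\mathrm{Re}\,z=T,\qquad |z|^2=st_2G,\qquad z+z'=st_2.\tag{2.12}$$

Using $a-b=A-B$, we find

$$\begin{aligned}
2s'aB+X&=aU_1+2m^2\tau, &U_1&=r_2A+r_1B-\Delta sx-\tau,\\
s'aB^2+BX+bt_2G&=aU_2+m^2\tau(B+\Delta), &U_2&=sAB-\Delta(t_1B+t_2A+\tau).
\end{aligned}\tag{2.13}$$

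For the interference between the $t$ and $u$ channels, write $A=A_0+\xi$ and $B=B_0+\eta$, with

$$A_0=\Delta+\tfrac12r_1,\qquad B_0=\Delta+\tfrac12r_2 .$$

A prime reverses the signs of $\xi$ and $\eta$. From (2.9),

$$T=st_2+(s+t_2)\xi-r_1\eta,\qquad G+G'=\tfrac12r_1sx+2\xi(\xi-\eta)-2m^2t_1 .$$

Eq. (2.12) then gives

$$\begin{aligned}
H&\equiv2\,\mathrm{Re}\big[(r_1B+z)(r_1B'+z')^*\big]\\
&=2r_1^2BB'+r_1(TB'+T'B)+st_2(st_2-G-G')\\
&=H_0-2st_2\,\xi^2-2(sr_1-\tau)\,\xi\eta,
\end{aligned}\tag{2.14}$$

where

$$H_0=\tfrac12\big[(2r_1B_0+st_2)^2-w^2ss'\tau\big].$$

Primed and unprimed terms have equal averages, since they are related by $\mathbf n\to-\mathbf n$. Collecting powers of $y^2$ and $C$,

$$\begin{aligned}
F={}&y^4\left\langle\frac{2a^2U_2+2m^2\tau a(B+\Delta)}{A^2B^2}-\frac{m^2H}{AA'BB'}\right\rangle\\
&+2y^2\,\mathrm{Re}\,C\left\langle\frac{a^2U_1+2m^2\tau a-m^2r_1(2r_1B+T)}{AB}\right\rangle
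+2|C|^2\big\langle s'a^2-m^2r_1^2\big\rangle .
\end{aligned}\tag{2.15}$$

#### 3. Integration over the Neutralino Momenta

In the rest frame of $P$, the beam momentum $p_i$ has energy $r_i/2\sqrt{s'}$, and the relation $2p_1\cdot p_2=s$ fixes the angle between the beams. Hence $\xi=\boldsymbol\xi\cdot\mathbf n$ and $\eta=\boldsymbol\eta\cdot\mathbf n$, with

$$|\boldsymbol\xi|=\tfrac12wr_1,\qquad|\boldsymbol\eta|=\tfrac12wr_2,\qquad\boldsymbol\xi\cdot\boldsymbol\eta=\tfrac14w^2(ss'-\tau).$$

We define $I_{jk}=\langle A^{-j}B^{-k}\rangle$ and

$$d_1=A_0^2-\boldsymbol\xi^2,\qquad d_2=B_0^2-\boldsymbol\eta^2,\qquad
\Pi_\pm=A_0B_0\mp\boldsymbol\xi\cdot\boldsymbol\eta,\qquad R_\pm=\sqrt{\Pi_\pm^2-d_1d_2}.$$

For $w,\tau>0$ the four-vectors $(A_0,\boldsymbol\xi)$ and $(B_0,\pm\boldsymbol\eta)$ are future timelike and not parallel. Therefore $0<R_\pm<\Pi_\pm$.

The averages involving one propagator are $I_{00}=1$, $I_{-1,0}=A_0$, $I_{-2,0}=A_0^2+\boldsymbol\xi^2/3$, $I_{20}=1/d_1$, $I_{02}=1/d_2$, and

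$$I_{10}=\frac1{wr_1}\ln\frac{2A_0+wr_1}{2A_0-wr_1},\qquad I_{01}=\frac1{wr_2}\ln\frac{2B_0+wr_2}{2B_0-wr_2}.\tag{2.16}$$

For positive powers of $A$ we average first over the azimuth about $\boldsymbol\eta$. At fixed $B$, the mean of $A$ is $\bar A+\rho B$, where

$$\rho=\frac{ss'-\tau}{r_2^2},\qquad \bar A=A_0-\rho B_0,$$

and its variance is $2ss'\tau(\boldsymbol\eta^2-\eta^2)/r_2^4$. Thus

$$\begin{gathered}
I_{-1,1}=\rho+\bar AI_{01},\qquad I_{-1,2}=\rho I_{01}+\bar A/d_2,\\
I_{-2,1}=\rho^2B_0+2\rho\bar A+\bar A^2I_{01}+\frac{2ss'\tau}{r_2^4}\,(B_0-d_2I_{01}).
\end{gathered}\tag{2.17}$$

For $J_+=\langle1/AB\rangle=I_{11}$ and $J_-=\langle1/AB'\rangle$, one Feynman parameter gives

$$J_\pm=\int_0^1\frac{du}{u^2d_1+2u(1-u)\Pi_\pm+(1-u)^2d_2}=\frac1{2R_\pm}\ln\frac{\Pi_\pm+R_\pm}{\Pi_\pm-R_\pm}.\tag{2.18}$$

Squared propagators follow by differentiating $J_+$ with respect to $A_0$ and $B_0$. Omitting the subscript $+$, we have $\partial J/\partial\Pi=(1-\Pi J)/R^2$ and $\partial J/\partial d_1=(d_2J-\Pi/d_1)/2R^2$. Hence

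$$\begin{aligned}
R^2I_{21}&=(B_0\Pi-A_0d_2)J+A_0\Pi/d_1-B_0,\\
R^2I_{12}&=(A_0\Pi-B_0d_1)J+B_0\Pi/d_2-A_0,\\
R^2I_{22}&=(A_0B_0-\Pi)J+2(A_0\Pi-B_0d_1)I_{21}+(B_0\Pi-A_0d_2)I_{12}+1-A_0^2/d_1 .
\end{aligned}\tag{2.19}$$

Eqs. (2.16)–(2.19) hold for independent values of $A_0$ and $B_0$.

The term containing $H$ is reduced with the identities

$$\xi^2=A_0^2-AA',\qquad \frac{2A_0}{AA'}=\frac1A+\frac1{A'},\qquad \frac{2\xi}{AA'}=\frac1{A'}-\frac1A,$$

and their analogues for $B$. The result is

$$K\equiv\left\langle\frac{H}{AA'BB'}\right\rangle=\frac{H_0-2st_2A_0^2}{2A_0B_0}(J_++J_-)-(sr_1-\tau)(J_+-J_-)+\frac{2st_2}{B_0}I_{01}.\tag{2.20}$$

Finally, for a constant $\Lambda$, let $\Omega_{jk}=I_{j-2,k}-2\Lambda I_{j-1,k}+\Lambda^2I_{jk}$. Then

$$\begin{aligned}
\Phi_1(\Lambda)&\equiv\left\langle\frac{(A-\Lambda)^2U_1}{AB}\right\rangle=r_2\Omega_{01}+r_1\Omega_{10}-(\Delta sx+\tau)\,\Omega_{11},\\
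\Phi_2(\Lambda)&\equiv\left\langle\frac{(A-\Lambda)^2U_2}{A^2B^2}\right\rangle=s\,\Omega_{11}-\Delta\,(t_1\Omega_{21}+t_2\Omega_{12}+\tau\Omega_{22}).
\end{aligned}\tag{2.21}$$

#### 4. The Photon Distribution

We insert these averages in (2.15), using $a=A-\Delta$. The photon distribution is given by (2.4) with

$$\boxed{\,F=y^4F_{\tilde e\tilde e}+y^2\,\mathrm{Re}\,C\;F_{\tilde eZ}+|C|^2F_{ZZ}\,}\tag{2.22}$$

where

$$F_{\tilde e\tilde e}=2\Phi_2(\Delta)+2m^2\tau\,(I_{11}-\Delta^2I_{22})-m^2K,\tag{2.23}$$

$$F_{\tilde eZ}=2\Phi_1(\Delta)+4m^2\tau\,(I_{01}-\Delta I_{11})-2m^2r_1\big[r_1I_{10}+(s+t_2)I_{01}+(\tau-\Delta sx)I_{11}\big],\tag{2.24}$$

$$F_{ZZ}=\tfrac23\,s'w^2r_1^2 .\tag{2.25}$$

In (2.23) we have omitted $2m^2\tau\Delta(I_{12}-I_{21})$, which is odd under $t_1\leftrightarrow t_2$ and cancels in (2.4).

The only transcendental functions are the four logarithms $I_{10}$, $I_{01}$ and $J_\pm$. We did not assume $M>m$, so the result also gives $\tilde\chi^0_i\tilde\chi^0_i\gamma$ production for any heavier neutralino.

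As a first check, consider the collinear limit $t_1\to0$, where $b=as'/s$. The two photon helicities reduce to $s^2/s'$ and $s'$ times the squared Born amplitude at $s'$. Eq. (2.4) then takes the required form

$$\frac{d^2\sigma_h}{dx\,d\cos\theta}\to\frac\alpha\pi\,\frac{1+(1-x)^2}{x\sin^2\theta}\,\sigma_h^{\rm Born}(s').\tag{2.26}$$

A second check tests the terms beyond this limit. Table 1 of Ref. [5] lists the numerically integrated exact spectrum for a photino ($y^2=2e^2$, $C=0$) and one selectron. The parameters are $\sqrt s=190$ GeV, $m=20$ GeV, $M=80$ GeV and $|\cos\theta|<0.95$. For $80<E_\gamma<85$ GeV the entry is $0.2859(1)$ fb, while the radiator approximation gives $0.2614(4)$ fb.

Evaluating (2.23) by hand at the centre of this bin, we find:

| $\cos\theta$ | 0 | 0.8 | 1 |
|---|---|---|---|
| $[F_{\tilde e\tilde e}(t_1,t_2)+F_{\tilde e\tilde e}(t_2,t_1)]/10^3\,\mathrm{GeV}^2$ | 23.86 | 28.42 | 30.94 |

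Quadratic interpolation in $\sin^2\theta$ and the midpoint rule in $E_\gamma$ give about $0.286$ fb for unpolarised beams and $\alpha=1/137$. This agrees with the exact entry.

#### 5. Endpoint of the Photon Energy Distribution

The spectrum ends at $x_{\max}=1-4m^2/s$. There $k_1=k_2=P/2\equiv k$ and $\Psi'=\Psi$. Since $kp_1k=ak-m^2p_1$, Eq. (2.8) becomes

$$Q=2\,\big|[\Psi|k|1\rangle\big|^2 .$$

The term in $f_0$, which contains all of the $Z$ exchange, is proportional to $\langle1|PP|1\rangle=0$. The other term is

$$\tfrac14f_1\langle1|Pqp_2P|1\rangle=-\tfrac14f_1\langle12\rangle[2q]\langle q2\rangle[2q]\langle q1\rangle .$$

Hence, at the endpoint,

$$Q=\frac{y^4\,s\,\tau\,t_2^2}{8A_0^2B_0^2},\qquad 16A_0B_0=(s+4M^2)^2-(s-4m^2)^2\cos^2\theta .$$

The average (2.15) is analytic in $s'$ and $w$ near this point, and it is even in $w$. Its corrections are therefore $O(w^2)$, and we obtain

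$$\frac{d^2\sigma_h}{dx\,d\cos\theta}=\frac{\alpha\,y_h^4}{8\pi^2}\,\frac{(s-4m^2)^3\,(1+\cos^2\theta)}{\big[(s+4M^2)^2-(s-4m^2)^2\cos^2\theta\big]^2}\;w+O(w^3),\tag{2.27}$$

with $w^2=(x_{\max}-x)/(1-x)$.

Whenever $y_h\neq0$, the spectrum thus vanishes as $(x_{\max}-x)^{1/2}$. The Born process produces identical Majorana fermions in a $P$ wave. Any approximation of the form radiator $\times\,\sigma^{\rm Born}(s')$ therefore vanishes as $(x_{\max}-x)^{3/2}$, and its ratio to the exact spectrum tends to zero at the endpoint.

The mechanism is the crossed version of a known effect in dark matter annihilation, where a photon radiated from the mediator opens the $S$ wave [16]. Ref. [5] observed numerically that the radiator approximation deteriorates near the endpoint, and attributed this to non-universal radiation. Its last bin contains $0.159$ fb, against $0.105$ fb in the approximation. Eq. (2.27) supplies the exponent and the coefficient of this effect.

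#### 6. Dependence on the Singlino Admixture

Let $f=1-\sum_{j\le4}|N_j|^2$ be the singlino fraction, for any number of singlets. For $f<1$, let $\hat N_j=N_j/\sqrt{1-f}$, $j\le4$, be the normalised gaugino and higgsino content. Both $y^2$ and $C$ are quadratic in the $N_j$, and (2.22) is quadratic in $y^2$ and $C$. At fixed $m$ and selectron masses, and for any photon cuts and polarisations, it follows that

$$\sigma(N)=(1-f)^2\,\sigma(\hat N).\tag{2.28}$$

The mixing can also be bounded without a parameter scan. Let $\sigma_h^G$ be the rate for $(\gamma_h,\zeta)=(1,0)$, and $\sigma_h^H$ the rate for $(\gamma_h,\zeta)=(0,1)$. The amplitude is linear in $\gamma_h$ and $\zeta$, so the triangle inequality gives

$$\Big|\gamma_h\sqrt{\sigma_h^G}-|\zeta|\sqrt{\sigma_h^H}\Big|\le\sqrt{\sigma_h}\le\gamma_h\sqrt{\sigma_h^G}+|\zeta|\sqrt{\sigma_h^H}.\tag{2.29}$$

Since $\gamma_h+|\zeta|\le1-f$, every neutralino satisfies $\sigma_h\le(1-f)^2\max(\sigma_h^G,\sigma_h^H)$.

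The NMSSM benchmark of Ref. [9] has $N=(0.39,-0.22,0.57,-0.59,0.35)$. This gives $f=0.12$, $\gamma_R=0.15$, $\gamma_L<10^{-3}$ and $\zeta\simeq-0.02$. Relative to a pure bino with the same masses, the right selectron contribution is reduced by

$$\gamma_R^2=0.023=\underbrace{0.77}_{(1-f)^2}\times\underbrace{0.030}_{|\hat N_1|^4}.$$

The singlino thus lowers the rate by 23%. The remaining factor of about 30, relative to a bino-like state such as that of SPS 1a, comes from the higgsino and wino content. This revises the interpretation in Ref. [9]. It also accounts for the finding in Ref. [10] that the NMSSM rate is close to the rate of an MSSM neutralino with a large higgsino component.

## III. BACKGROUND PROCESSES

In this section $C_h$ denotes (2.2) with $\zeta=1$, and $g=e/s_w$. We keep the normalisation (2.4). Because the invisible particles are now distinct, $F$ contains an extra factor of 2.

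### A. The Neutrino Background

The exact spectrum of $e^+e^-\to\nu\bar\nu\gamma$ is known [12], and a common form for the neutrino and neutralino amplitudes was given in Ref. [6]. We show here that this spectrum is expressed by the functions (2.21).

Let $k_1$ be the momentum of the $\nu_e$. In Feynman gauge the $W$ is exchanged between the currents $j_1^\mu=[k_1|\gamma^\mu|1\rangle$ and $j_2^\mu=[2|\gamma^\mu|k_2\rangle$. Our polarisation vector satisfies $\epsilon\cdot j_1=0$. The $WW\gamma$ vertex therefore replaces the factor $2\epsilon\cdot k_1\,j_1\cdot j_2$ of a scalar mediator by

$$2\epsilon\cdot k_1\,j_1\cdot j_2-2(q\cdot j_1)(\epsilon\cdot j_2).$$

We add the emission from the positron, and use $\langle1|(k_1+q)|2]=-\langle1k_2\rangle[k_22]$. Up to a phase,

$$\mathcal M=\frac{\sqrt2e\,\langle1k_2\rangle^2}{\langle1q\rangle\langle q2\rangle}\Big(f_0[k_2k_1]+f_1[k_1q]\langle q2\rangle[k_22]\Big).\tag{3.1}$$

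Here $f_0$ and $f_1$ are given by (2.7) with $m=0$, $M=m_W$ and $y^2\to-g^2$.

Eq. (3.1) is the first term of (2.6) at $m=0$, with $\langle1k_1\rangle^2$ replaced by $\langle1k_2\rangle^2$. In the squared amplitude the weight $a^2$ therefore becomes $a'^2=(A-m_W^2-r_1)^2$. Adding $Z$ exchange for three flavours,

$$F_\nu=2\delta_{hL}\Big[g^4\,\Phi_2(m_W^2+r_1)-g^2\,\mathrm{Re}\,C_L\;\Phi_1(m_W^2+r_1)\Big]+2s'r_1^2|C_h|^2,\tag{3.2}$$

evaluated at $w=1$ and $\Delta=m_W^2$.

### B. The Supersymmetric Background

Sneutrino pairs contribute if they can be produced and decay invisibly. Now let $m$ be the sneutrino mass. Let $A_j$ and $B_j$ be the inverse propagators of the two charginos, which have wino components $V_{j1}$.

Emission from a chargino gives the string $[2|k_2\,\epsilon\,k_1|1\rangle$, since the chargino mass term is proportional to $[2|\epsilon|1\rangle=0$. Adding the emission from the positron, we find, up to a phase,

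$$\mathcal M=\frac{\sqrt2e\,[\Psi|k_2|1\rangle}{\langle1q\rangle\langle q2\rangle},\qquad
f_0=C_h-\sum_j\frac{g^2|V_{j1}|^2}{A_j},\qquad f_1=-\sum_j\frac{g^2|V_{j1}|^2}{A_jB_j}.$$

The sums are present only for $\tilde\nu_e$ and $h=L$. Using $k_2p_1k_2=a'k_2-m^2p_1$ with (2.11) and (2.12),

$$F_{\tilde\nu}=2\Big\langle|f_0|^2(s'aa'-m^2r_1^2)+f_1\,\mathrm{Re}f_0\,(a'X-m^2r_1T)+f_1^2\,t_2G\,(a'b-m^2s)\Big\rangle .\tag{3.3}$$

The differences $A_2-A_1=B_2-B_1$ are constant, so products of the two chargino propagators separate into partial fractions. The three numerators have degrees at most $(2,0)$, $(3,1)$ and $(3,2)$ in $(a,b)$. Polynomial division then leaves only $I_{j0}$ and $I_{j1}$ with $-2\le j\le2$, and $I_{j2}$ with $-1\le j\le2$. All of these were evaluated in Sec. II B 3, so this distribution is elementary as well.

### C. Theoretical Significance

For a luminosity $\mathcal L$ and a background $\sigma_B$, Refs. [7, 9] use the counting significance $S=\sigma\sqrt{\mathcal L/(\sigma+\sigma_B)}$. Eq. (2.28) gives, at fixed masses and background,

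$$(1-f)^2\,S(\hat N)\le S(N)\le(1-f)\,S(\hat N).\tag{3.4}$$

For the benchmark above, the singlino therefore costs between 12% and 23% in significance.

Let $\varrho$ and $\varrho_B$ be the signal and background densities in $(x,\cos\theta)$. If each event is given a weight $\phi(x,\cos\theta)$, the Cauchy–Schwarz inequality gives the standard bound

$$S_\phi^2=\mathcal L\,\frac{\left(\int\phi\,\varrho\right)^2}{\int\phi^2(\varrho+\varrho_B)}\le\mathcal L\int dx\,d\cos\theta\;\frac{\varrho^2}{\varrho+\varrho_B}.\tag{3.5}$$

Equality holds for $\phi=\varrho/(\varrho+\varrho_B)$, while event counting corresponds to $\phi=1$. By (2.22), (3.2) and (3.3), this optimal weight is now an elementary function at every parameter point.

## IV. SUMMARY AND CONCLUSIONS

We have integrated the exact tree-level amplitude for $e^+e^-\to\tilde\chi^0_1\tilde\chi^0_1\gamma$ analytically over the unobserved momenta. The photon distribution, Eqs. (2.4) and (2.22)–(2.25), covers the MSSM and the NMSSM for all mixings, phases, selectron masses and longitudinal polarisations. The same integrals give both backgrounds.

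The spectrum has the square-root endpoint (2.27), whose coefficient depends on the neutralino mixing only through the selectron coupling. Radiator approximations miss this term, and it should be kept when the neutralino mass is fitted from the edge. The singlino admixture enters only through the factor $(1-f)^2$. At the NMSSM benchmark of Ref. [9], the small rate is mainly due to the higgsino content.

The remaining integration over the photon acceptance is two-dimensional, and we have not performed it analytically. Higher-order radiation, beamstrahlung and detector resolution will smear the endpoint. They must be included before the distribution is compared with data.
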